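\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt,leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\fst}{\operatorname{first}}
\newcommand{\lst}{\operatorname{last}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Witt}{\mathcal W}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\rl}[2]{\langle #1\mid #2\rangle}

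\title[Outer derivations of Leavitt path algebras]
{Outer derivations of Leavitt path algebras:\\
exact growth, finite generation and simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be the Leavitt path algebra of a finite graph over a field, and
let $\fg=\HH^1(A)$ be its Lie algebra of outer derivations. Lopatkin
showed that the degree-zero component of $\fg$ is finite-dimensional
exactly when $\GK A\le2$. We replace this threshold by a formula valid
in the whole range and in every characteristic: if $2\le\GK A<\infty$,
then $\GK\fg=\GK A-1$, and the degree-zero component grows with exponent
$\GK A-2$. If $\GK A=\infty$, then $\fg$ contains a free Lie algebra of
rank two. Hence the abstract Lie algebra $\fg$ determines $\GK A$, except
that it cannot always tell $1$ from $2$. We also prove that $\fg$ is
finitely generated unless the characteristic is two and some strongly
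connected component is a single cycle, and we list the graphs for which
$\fg$ is simple. In particular, $\fg$ is a finitely generated simple Lie
algebra whenever $A$ is purely infinite simple.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The outer derivations of an algebra form a Lie algebra, and one may ask
how much of the algebra this Lie algebra remembers. Let $A=L_k(\Gamma)$
be the Leavitt path algebra of a finite graph, and put
\[
\fg=\HH^1_k(A)=\operatorname{Der}_k(A)/\ad(A)=\bigoplus_{d\in\ZZ}\fg_d.
\]
Lopatkin \cite{L} has constructed a basis of $\fg$ and deduced a growth
criterion \cite[Theorems~3 and~11.1]{L}. Over a field, $\fg_0$ is
finite-dimensional if and only if the dimensions of the $\fg_d$ are
uniformly bounded, if and only if $\GK A\le2$. Above this threshold the
criterion gives $\dim\fg_0=\aleph_0$, whatever the value of $\GK A$. It
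also refers to the grading, and does not recover $\GK A$ from the Lie
structure \cite[Remark~11.6]{L}. We compute the growth of $\fg$ for
every finite graph, and then decide when $\fg$ is finitely generated and
when it is simple.

A \emph{rule} is an ordered pair $(w,h)$ of paths of positive length
that are parallel, meaning that they have the same source and the same
range. It defines a class $\rl wh\in\fg$, which may be thought of as the
instruction to replace $h$ by $w$. These classes span $\fg$. The rule has
\emph{degree} $|w|-|h|$ and \emph{weight} $|w|+|h|-2$. Let $F_n\fg$ be
the span of the rules of weight at most $n$, and let
$F_n\fg_d=F_n\fg\cap\fg_d$.

For a subspace $U\subseteq\fg$, let $U^{(n)}$ be the span of the Lie
monomials of length at most $n$ in elements of $U$. The Gelfand--Kirillov
dimension of the Lie algebra itself, rather than of its enveloping
algebra, is
\[
\GK\fg=\sup_{0<\dim U<\infty}\ \limsup_{n\to\infty}
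\frac{\log\dim U^{(n)}}{\log n},
\]
with $\GK 0=0$. We write $a_n\asymp b_n$ if $a_n/b_n$ lies between two
positive constants for all large $n$. An acyclic graph has $\fg=0$ and
$\GK A=0$, so we exclude it from the first theorem.

\begin{maintheorem}[Exact growth]\label{main:growth}
Let $\Gamma$ be a finite graph containing a cycle, let $k$ be any field,
and put $\delta=\GK A$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\delta<\infty$, then
\[
\GK\fg=\max\{\delta-1,\,1\}.
\]
More precisely, for every sufficiently large finite-dimensional
subspace $U\subseteq\fg$,
\begin{align*}
\dim U^{(n)}&\asymp\dim F_n\fg\asymp n^{\max\{\delta-1,\,1\}},\\
\dim F_n\fg_0&\asymp\max_{d}\dim F_n\fg_d\asymp n^{\max\{\delta-2,\,0\}}.
\end{align*}
\item If $\delta=\infty$, then $\fg$ contains a free Lie algebra of rank
two, so $\GK\fg=\infty$. Moreover, $\dim F_n\fg_0$ grows exponentially.
\end{enumerate}
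\end{maintheorem}

Lopatkin's criterion says when the exponent in the last line of (i) is
zero. The first formula shows that $\GK A=\GK\fg+1$ as soon as
$\GK\fg\ge2$, and that $\GK\fg=1$ exactly when $\GK A\in\{1,2\}$. This
last ambiguity cannot be removed: the Laurent and Toeplitz algebras have
dimensions $1$ and $2$, and both have the Witt algebra as $\HH^1$.

Counting basis elements gives the growth of the filtration, but only an
upper bound for $\GK\fg$. For the lower bound one must produce long rules
from finitely many short ones, using few brackets. This leads to the
second theorem. Call a strongly connected component \emph{cyclic} if its
internal edges form a single cycle.

\begin{maintheorem}[Finite generation]\label{main:fg}
Let $\Gamma$ be a finite graph and $k$ a nonzero commutative ring with
identity. The Lie $k$-algebra $\fg$ is finitely generated if and only if
$2$ is invertible in $k$ or $\Gamma$ has no cyclic component.
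\end{maintheorem}

Let $\Gamma_\circ$ be the graph left after deleting sources repeatedly.
Its vertices are the vertices of $\Gamma$ that are reachable from a cycle.

\begin{maintheorem}[Simplicity]\label{main:simple}
Let $\Gamma$ be a finite graph and $k$ a field. The Lie algebra $\fg$ is
simple if and only if one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Gamma_\circ$ is strongly connected and contains two distinct
cycles;
\item $\chr k=0$, and $\Gamma_\circ$ consists of one cycle and at most
one directed line leaving it.
\end{enumerate}
\end{maintheorem}

If $A$ is purely infinite simple, then $\Gamma$ has a cycle, every cycle
has an exit, and every vertex connects to every cycle \cite{AA}. So (a)
holds, and $\fg$ is simple and finitely generated in every
characteristic. This covers the Leavitt algebras $L_k(1,q)$, $q\ge2$.

\subsection{Relation to earlier work}

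From \cite{L} we use the parametrization of derivations, the deletion of
sources, the independence of the mixed basis elements, and a few
examples. These are stated in Subsection~\ref{quoted}. The dimension
$\GK A$ was computed by Alahmadi, Alsulami, Jain, and Zelmanov \cite{AAJZ}.

For a graph with one vertex, over $\mathbb C$, operators that replace one
subword by another go back to Lee and Rajeev \cite{LR1,LR2}. They computed
the commutators and interpreted a quotient of the resulting Lie algebra
as a generalized Witt algebra of outer derivations of the Cuntz algebra.
Proposition~\ref{overlap} is the graph version of their commutator
formula. The case in which single edges are replaced is also in
\cite[Section~9]{L}.

Morita, Sakasai, and Suzuki \cite{MSS} found generators for the
derivations of a free associative algebra in a stable range, by
substituting a letter that does not occur in a given word. We use this
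device in Lemma~\ref{thick-segment} and Proposition~\ref{fill}. When no
unused letter exists we use a marker word instead, as in symbolic
dynamics \cite{BLR}. Lemma~\ref{faithful} is a coboundary argument of
Liv\v sic type. The graph moves of Section~\ref{standard} are familiar
from the classification theory of Leavitt path algebras
\cite{ALPS,AN}. Simplicity of a different Lie algebra, $[A,A]$, was
studied in \cite{AM}. To our knowledge, the three theorems above are new.

Sections~\ref{rules} and~\ref{standard} set up the bracket and reduce to
graphs of a standard shape. Theorems~\ref{main:fg}, \ref{main:growth},
and~\ref{main:simple} are proved in Sections~\ref{generation},
\ref{growth}, and~\ref{simplicity}, respectively. Section~\ref{examples}
gives examples and the limits of the results.

\section{Replacement rules and their brackets}\label{rules}

\subsection{Conventions and quoted results}\label{quoted}

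The graph $\Gamma=(V,E,s,r)$ is finite. Until the end of
Section~\ref{generation}, $k$ is a nonzero commutative ring with identity.
A vertex is \emph{regular} if it emits an edge, and is a sink otherwise.
The algebra $A$ is generated by orthogonal idempotents $v\in V$ and
elements $e\in s(e)Ar(e)$, $e^*\in r(e)As(e)$, with
\[
e^*f=\delta_{e,f}\,r(e),\qquad
v=\sum_{s(e)=v}ee^*\quad(v\text{ regular}).
\]
Paths are read from left to right, and vertices are trivial paths. Paths
are linearly independent in $A$, being part of the normal basis of
\cite[Theorem~3.7]{LN}. A cycle is a simple closed path, taken up to
rotation. We write $\fst w$ and $\lst w$ for the first and last edges of
$w$. The Witt algebra $\Witt$ has basis $L_n$, $n\in\ZZ$, with
$[L_m,L_n]=(n-m)L_{m+n}$.

We use the following published results.
\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item\label{q:param}
\cite[Sections~3, 5 and~6]{L}. The derivations vanishing on the vertices
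are the maps $D_p$, $p\in\bigoplus_{v\text{ regular}}vAv$, given by
$D_p(e)=pe$ and $D_p(e^*)=-e^*p$. They are determined by their values on
edges, and they represent all of $\fg$. One has
\[
[D_p,D_q]=D_{\{p,q\}},\qquad \{p,q\}=D_p(q)-D_q(p)+qp-pq.
\]
Put $\varphi(x)=\sum_{e}exe^*$. Then $D_{p-\varphi(p)}=\ad_p$.
\item\label{q:source}
\cite[Proposition~8.2]{L}. Deleting a source and its edges induces an
isomorphism of the graded Lie algebras $\HH^1$. It discards the component
of $p$ at the deleted vertex.
\item\label{q:basis}
\cite[Theorem~8.1]{L}. Suppose that $\Gamma$ has no sources. Choose an
incoming edge $\lambda(v)$ at each vertex and an outgoing edge
$\vartheta(v)$ at each regular vertex. Call a rule $(w,h)$ \emph{reduced}
if $|w|,|h|\ge2$, the two paths do not begin with the same edge
$\lambda(v)$, and they do not end with the same edge $\vartheta(v)$. The
classes of the $D_{wh^*}$, for reduced rules $(w,h)$, are linearly
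independent.
\item\label{q:examples}
\cite[Sections~12.2--12.4]{L}. If $\Gamma$ is a cycle $C$, then
$\fg\simeq\Witt$, with $L_n$ the class of $D_{C^n}$. If $\Gamma$ is a loop
with one exit to a sink, then again $\fg\simeq\Witt$. For a loop with
$\kappa$ exits to sinks, over a field, $\dim\fg_1\ge\kappa$.
\item\label{q:gk}
\cite[Corollary~3 and Theorem~5]{AAJZ}. Let $k$ be a field. If two
distinct cycles share a vertex, then $\GK A=\infty$. Otherwise
$\GK A=\max\{2d_1-1,2d_2\}$. Here a \emph{chain} is a sequence of
distinct cycles, each reachable from the preceding one; $d_1$ is the
greatest length of a chain, and $d_2$ is the greatest length of a chain
whose last cycle has an exit.
\end{enumerate}

For a rule $(w,h)$, let $\rl wh$ be the class of $D_{wh^*}$. By
\ref{q:param} and the defining relations,
\begin{equation}\label{refine}
\rl wh=\sum_{s(e)=r(w)}\rl{we}{he}\quad(r(w)\text{ regular}),
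\qquad
\rl wh=\sum_{r(e)=s(w)}\rl{ew}{eh}.
\end{equation}
Each corner $vAv$ is spanned by monomials $wh^*$. If $v$ is regular and
$w$ or $h$ is trivial, we may rewrite $wh^*$ as $\sum_{s(e)=v}we(he)^*$.
So the rules span $\fg$. Conjugation by the anti-involution $*$ is a Lie
automorphism $\sharp$ of $\fg$, with $\rl wh^\sharp=-\rl hw$.

\subsection{The overlap formula}

An \emph{overlap} of nontrivial paths $y$ and $z$ is an equality of paths
$\alpha y\beta=\alpha'z\beta'$ in which $\alpha$ or $\alpha'$ is trivial,
$\beta$ or $\beta'$ is trivial, and the displayed copies of $y$ and $z$
share at least one position. Its \emph{size} is the number of shared
positions.

\begin{proposition}\label{overlap}
For any two rules,
\begin{equation}\label{bracket}
[\rl wh,\rl{w'}{h'}]
=\sum_{\alpha h\beta=\alpha'w'\beta'}\rl{\alpha w\beta}{\alpha'h'\beta'}
-\sum_{\alpha h'\beta=\alpha'w\beta'}\rl{\alpha w'\beta}{\alpha'h\beta'},
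\end{equation}
where the sums run over overlaps. If the rules have weights $m$ and $n$,
an overlap of size $j$ contributes a rule of weight $m+n-2(j-1)$. In
particular, $[F_m\fg,F_n\fg]\subseteq F_{m+n}\fg$.
\end{proposition}
\begin{proof}
For a path $z$, the Leibniz identity gives
\begin{equation}\label{leibniz}
D_p(z)=\sum_{0\le j<|z|}\varphi^j(p)\,z,\qquad
D_p(z^*)=-\sum_{0\le j<|z|}z^*\varphi^j(p).
\end{equation}
Put $p=wh^*$ and $q=w'h'^*$. Substituting \eqref{leibniz} in $\{p,q\}$,
and cancelling $qp-pq$ against two of the terms with $j=0$, we obtain
$\{p,q\}=p\circ q-q\circ p$, where
\[
p\circ q=\sum_{0\le j<|w'|}\varphi^j(p)\,q+\sum_{1\le j<|h|}p\,\varphi^j(q).
\]
Write $w'=\alpha y$ with $|\alpha|=j$. Then
$\varphi^j(p)q=\alpha w\,(h^*y)\,h'^*$. This equals $\alpha w\beta h'^*$
if $y=h\beta$, equals $\alpha w(h'\beta')^*$ if $h=y\beta'$, and is zero
otherwise. So the first sum lists the overlaps of $h$ and $w'$ with
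$\alpha'$ trivial. In the same way, the second lists those with
$|\alpha'|=j\ge1$. This proves \eqref{bracket}. For an overlap of $h$ and
$w'$ of size $j$ we have $|\alpha|+|\beta|=|w'|-j$ and
$|\alpha'|+|\beta'|=|h|-j$, which gives the weight.
\end{proof}

\subsection{Components}

A \emph{component} is a strongly connected component. One that contains a
cycle is either cyclic or \emph{branching}, that is, it contains two
distinct cycles. A rule is \emph{cyclic} if both its paths lie in a cyclic
component. Let $\fn$ be the span of the noncyclic rules.

\begin{lemma}\label{components}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If one of the two rules on the left of \eqref{bracket} is
noncyclic, then all the rules on the right are noncyclic. In particular,
$\fn$ is an ideal.
\item For every component $S$ containing a cycle, there is a surjective
Lie homomorphism $\pi_S:\fg\to\HH^1_k(L_k(S))$ that fixes the rules lying
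in $S$ and kills all other rules.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $\alpha w\beta$ lies in a component, so does the parallel path
$\alpha h\beta=\alpha'w'\beta'$. Then both original rules lie in it.

(b) Let $\Gamma'$ be the full subgraph on the vertices from which $S$ is
reachable. Every vertex of $\Gamma'$ emits an edge of $\Gamma'$. Hence
$L_k(\Gamma')$ is the quotient of $A$ by the ideal generated by the other
vertices, and each $D_p$ descends to it. No edge of $\Gamma'$ leaves $S$,
so for $\varepsilon=\sum_{v\in S}v$ the normal basis identifies
$\varepsilon L_k(\Gamma')\varepsilon$ with $L_k(S)$. Each $D_p$ restricts
to this corner. If $D_p=\ad_b$, then $b$ commutes with the vertices, and
the restriction is implemented by the image of $\varepsilon b\varepsilon$.
This defines $\pi_S$, and its values on rules are as stated.
\end{proof}

\section{Reduction to standard graphs}\label{standard}

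Fix an integer $K\ge10$. A component is \emph{thick} if for any two of
its vertices $p,q$, equal or not, there are at least $K$ edges from $p$
to $q$. A graph is \emph{standard} if it has no sources and each of its
components is a sink, a vertex with exactly one loop, or thick.

\begin{proposition}\label{reduction}
For every finite graph $\Gamma$ there is a standard graph, possibly
empty, with an isomorphic Lie algebra $\HH^1$ and with the same numbers
of cyclic and of branching components. It has no sinks if $\Gamma$ has
none. If $k$ is a field and $\Gamma$ has a cycle, the two Leavitt path
algebras have the same Gelfand--Kirillov dimension.
\end{proposition}
\begin{proof}
Let $e:u\to v$ be an edge with $u\ne v$ and $v$ regular. To \emph{expand}
$e$ is to replace it by new edges $e_f:u\to r(f)$, one for each $f$ with
$s(f)=v$. The defining relations show that
\[
e_f\longmapsto ef,\qquad e\longmapsto\sum_{s(f)=v}e_ff^*,
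\]
with the other vertices and edges fixed, give mutually inverse
$*$-isomorphisms of the two Leavitt path algebras. Up to rotation, the
new closed paths are the old ones with each occurrence of $e$ merged with
the following edge. So expansion preserves the numbers of cyclic and of
branching components. It neither creates nor removes sinks. Deleting a
source also preserves these two numbers and creates no sinks; it preserves
$\HH^1$ by \ref{q:source} and $\GK A$ by \ref{q:gk}. We use these two
operations in three steps.

\emph{Step 1.} If a regular vertex has no loop, expand every edge
entering it. The vertex becomes a source, and we delete it. Repeat, and
delete isolated vertices. Now there are no sources, and every vertex is a
sink or has a loop. In particular, every cyclic component is a single loop.

\emph{Step 2.} Suppose that a branching component has only one vertex
$v$. Subdivide one of its loops by a new vertex $v'$; this reverses the
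operation of Step~1 at $v'$. Expand the edge $v'\to v$. Since $v$ has
another loop, $v'$ now has a loop and an edge to $v$. So we may assume
that every branching component has at least two vertices, each with a loop.

\emph{Step 3.} Let $B$ be the adjacency matrix. Expanding an edge
$u\to v$ between distinct vertices of a branching component adds
$B_{vq}-\delta_{v,q}\ge0$ to each entry $B_{uq}$, and does not change the
components. If there are edges $u\to v\to q$ with $q\ne v$, it creates an
edge $u\to q$. Repeating this, we make all entries within the component
positive. One further expansion in each row makes every diagonal entry
at least $2$. From then on, each expansion increases all entries of its
row within the component, so the component can be made thick.
\end{proof}

\section{Finite generation}\label{generation}

In this section $\Gamma$ is standard, with $t$ components. Call a rule
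\emph{small} if both its paths have length less than $100t$, and let $U$
be the span of the small rules.

\begin{proposition}\label{generate}
The Lie subalgebra generated by $U$ contains $\fn$. If $\Gamma$ has no
thick component, then every noncyclic rule of weight $n$ lies in
$U^{(n+1)}$.
\end{proposition}

Fix a noncyclic rule $\rl wh$ of weight $N$ that is not small. Applying
$\sharp$ if necessary, assume that $|w|\ge100t$. The path $w$ meets each
component in at most one maximal subpath, which we call a \emph{segment},
and it has at most $t-1$ other edges. So some segment has length at least
$100$. We treat three cases.

\subsection{A long cyclic segment}

\begin{lemma}\label{cyclic-segment}
Suppose that $w$ has a segment $c^m$, $m\ge100$, where $c$ is the loop of
a cyclic component. Let $w_j$ be obtained from $w$ by deleting $j$ copies
of $c$. Modulo noncyclic rules of weight less than $N$,
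\[
\rl wh\equiv[\rl{c^2}{c},\rl{w_1}{h}]-[\rl{c^3}{c},\rl{w_2}{h}].
\]
\end{lemma}
\begin{proof}
Let $j\in\{1,2\}$ and expand $[\rl{c^{j+1}}c,\rl{w_j}h]$ by
\eqref{bracket}. The first sum is $(m-j)\rl wh$. In the second, overlaps
of size greater than one give noncyclic rules of smaller weight. As the
rule is noncyclic, $h$ is not a power of $c$, so it cannot both begin and
end with $c$. Hence $h$ and $c^{j+1}$ have exactly $\epsilon$ overlaps of
size one, where $\epsilon=1$ if $h$ begins or ends with $c$, and
$\epsilon=0$ otherwise. If $h$ begins with $c$, then $w$ begins with
$c^m$, and the overlap contributes $\rl{c^jw_j}h=\rl wh$. The other end
is similar. The bracket is therefore congruent to
$(m-j-\epsilon)\rl wh$. Subtract the case $j=2$ from the case $j=1$.
\end{proof}

\subsection{A long thick segment}

Let $\mathcal R_N$ be the span of the noncyclic rules of weight less than
$N$ and of the brackets of two such rules.

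\begin{lemma}\label{thick-segment}
Suppose that $w=w'zw''$, where $z$ is a segment of length at least $100$
in a thick component $S$, and that $h$ is not a single edge of $S$. Then
$\rl wh\in\mathcal R_N$.
\end{lemma}
\begin{proof}
Say that the rule has a \emph{left defect} if $\fst z=\lst h$, and a
\emph{right defect} if $\lst z=\fst h$. We use induction on the number of
defects. Write $z=xuy$, where $x$ is the first edge of $z$ if there is a
left defect and is trivial otherwise, and $y$ is the last edge of $z$ if
there is a right defect and is trivial otherwise. Choose an edge $f$
parallel to $u$ and different from $x$ and $y$. It lies in $S$, so it
occurs just once in $w'xfyw''$. Consider
\[
[\rl uf,\rl{w'xfyw''}h].
\]
Both rules have weight less than $N$. For the first one, note that either
$|h|\ge2$, or $h$ is an edge outside $S$ and then $|z|<|w|$. The first
sum in \eqref{bracket} is $\rl wh$. It remains to treat the overlaps of
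$h$ and $u$ of size one. There are none if $|h|=1$. If $|h|\ge2$, they
occur only when $\lst u=\fst h$ or $\fst u=\lst h$.

Suppose that $u=u_0e$ and $h=eh_0$. Then $h$ starts in $S$, so $w'$ is
trivial, and the overlap contributes
\[
\rl{u_0xfyw''}{fh_0}.
\]
This rule satisfies the hypotheses of the lemma, with the same weight and
with segment $u_0xfy$. The path $y$ is an edge, since otherwise
$\lst z=e=\fst h$ would be a right defect. So the original rule has a
right defect, whereas the new one has none, because $y\ne f$. If the
original rule has no left defect, then $x$ is trivial, the new segment
begins with $\fst z$, and $\lst(fh_0)=\lst h$; so the new rule has no left
defect either. By induction it lies in $\mathcal R_N$. The overlap with
$\fst u=\lst h$ is symmetric.
\end{proof}

If $h$ is an edge of $S$, the preceding bracket does not reduce the
weight. We replace the edge $f$ by a longer marker. Let $g$ be a loop and
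$\mu=fg^\ell f'$ a path with $f,f',g$ distinct. The following observation
controls its overlaps.
\begin{enumerate}[label=\textup{(M)}]
\item\label{marker}
Let $|z|\ge|\mu|$. Suppose that, among the edges of $z$ other than $g$,
the last is not $f$ and the first is not $f'$. Then every overlap of
$\mu$ and $z$ is an occurrence of $\mu$ in $z$.
\end{enumerate}
Indeed, in any other overlap $z$ would end with some $fg^j$ or begin with
some $g^jf'$.

\begin{lemma}\label{single-edge}
Suppose that $h=e$ is an edge of a thick component $S$ and that
$n=|w|\ge100$. Then $\rl we\in\mathcal R_N$.
\end{lemma}
\begin{proof}
The path $w$ lies in $S$, and $N=n-1$. Write $w=w_0u$ with
$|w_0|=\lfloor n/2\rfloor$, and put $\ell=\lfloor n/9\rfloor+1$. Among
ten loops at a vertex of $S$ there are two, $g$ and $g_1$, that each occur
fewer than $\ell$ times in $w$.

Choose $\mu=fg^\ell f'$ parallel to $u$, with $f,f',g,g_1$ distinct and
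with the hypothesis of \ref{marker} satisfied for $z=w_0$. This is
possible because $S$ is thick and $|w_0|\ge\ell+2$. The hypothesis then
holds for $z=w_0\mu$ as well. Since $g^\ell$ does not occur in $w_0$, the
marker does not overlap $w_0$, and it overlaps $w_0\mu$ only in the
evident way. Hence
\begin{equation}\label{first-marker}
[\rl u\mu,\rl{w_0\mu}e]=\rl we-\sum_{u=u_1eu_2}\rl{u_1w_0\mu u_2}\mu .
\end{equation}

For each term of the sum, choose a marker $\nu=f_1g_1^\ell f_1'$ parallel
to $w_0$ such that the hypothesis of \ref{marker} holds for $\nu$ and
$z=u_1\nu\mu u_2$. This excludes at most three values for each of
$f_1,f_1'$. The path $g_1^\ell$ occurs neither in $u_1$ nor in $\mu u_2$,
so $\nu$ overlaps $z$ only in the evident way. As $\mu$ does not overlap
$w_0$,
\begin{equation}\label{second-marker}
[\rl{w_0}\nu,\rl{u_1\nu\mu u_2}\mu]=\rl{u_1w_0\mu u_2}\mu .
\end{equation}
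Each rule on the left of \eqref{first-marker} or \eqref{second-marker}
has weight at most
\[
|u|+3\ell+3\le\tfrac56n+7<n-1.
\]
The two identities therefore put $\rl we$ in $\mathcal R_N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{generate}]
Use induction on the weight and the three lemmas, noting that
$\rl{c^2}c$ and $\rl{c^3}c$ are small. Without thick components, only
Lemma~\ref{cyclic-segment} is needed. It expresses a rule of weight $N$
that is not small through $U^{(N)}+[U,U^{(N)}]\subseteq U^{(N+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:fg}]
By Proposition~\ref{reduction} we may assume that $\Gamma$ is standard.
If there is no cyclic component, then $\fg=\fn$, and
Proposition~\ref{generate} applies.

Let $c$ be the loop of a cyclic component $S$, and put
$X_n=\rl{c^{n+1}}c$ for $n\ge0$. By \eqref{refine},
$\rl{c^i}{c^j}\equiv\rl{c^{i+1}}{c^{j+1}}$ modulo $\fn$. So the rules in
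$S$ are spanned modulo $\fn$ by the $X_n$ and $X_n^\sharp$. Formula
\eqref{bracket} gives $[X_m,X_n]=(n-m)X_{m+n}$, whence
\[
2X_n=[X_1,X_{n-1}]-[X_2,X_{n-2}]\qquad(n\ge3).
\]
If $2$ is invertible, it follows that $U$ generates $\fg$.

Otherwise, choose a maximal ideal $\mathfrak m$ of $k$ containing $2$.
By Lemma~\ref{components} and \ref{q:examples}, $\fg$ maps onto
$\Witt/\mathfrak m\Witt$. There $[L_m,L_n]=0$ whenever $m+n$ is even. The
abelianization of this quotient is infinite-dimensional over
$k/\mathfrak m$, so $\fg$ is not finitely generated.
\end{proof}

\section{Growth}\label{growth}

From now on $k$ is a field. The isomorphism in \ref{q:source} kills the
rules starting at the deleted vertex and fixes the others, so it preserves
both the grading and the filtration. We may therefore assume that $\Gamma$
is nonempty and has no sources.

\subsection{Growth of the filtration}

Suppose that $\delta<\infty$, so that the cycles are pairwise disjoint.
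At a vertex on a cycle, choose $\lambda(v)$ and $\vartheta(v)$ to be
edges of that cycle.

\begin{lemma}\label{upper}
We have $\dim F_n\fg=O(n^{\max\{\delta-1,1\}})$ and, uniformly in $d$,
$\dim F_n\fg_d=O(n^{\max\{\delta-2,0\}})$.
\end{lemma}
\begin{proof}
Let $|w|,|h|\ge2$. If both paths end with $\vartheta(v)$, the first
relation in \eqref{refine} expresses $\rl wh$ through a rule of smaller
weight and rules of the same weight with a different common last edge.
The second relation removes a common first edge $\lambda(v)$ in the same
way, without changing the last edges. By induction, $F_n\fg_d$ is spanned
by the rules of weight at most $n$ and degree $d$ that are reduced or
have a path of length one.

Deleting all full turns around cycles from a path leaves one of finitely
many paths. The original path is determined by what is left and by its
numbers of turns on the cycles it meets. So the spanning rules fall into
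finitely many families, each described by some number $m$ of such
parameters. A family has $O(n^m)$ members of weight at most $n$. If
$m\ge1$, the degree and all but one of the parameters determine the last,
so the family has $O(n^{m-1})$ such members in each degree. It suffices
to show that $m\le\max\{\delta-1,1\}$.

If one path is a single edge, then
$m\le d_1\le\max\{2d_1-2,1\}\le\max\{\delta-1,1\}$.

Let $(w,h)$ be reduced, and suppose that $w$ and $h$ meet $p$ and $q$
cycles. Put $\iota=1$ if $s(w)$ lies on a cycle and $\tau=1$ if $r(w)$
does, and let these numbers be zero otherwise. If $\iota=1$, one of the
two paths leaves the initial cycle at once and makes no turn on it. If
$\tau=1$, one of them makes no turn on the final cycle. The two cycles
are different, since otherwise both paths would begin with the same cycle
edge. We may thus take $m\le p+q-\iota-\tau$.

The cycles met by $w$ form a chain. If $\iota=0$, we can prepend to it a
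cycle from which $s(w)$ is reachable, since there are no sources. If
$\tau=0$, the last cycle of the resulting chain has an exit. The same
holds for $h$. Hence $p,q\le d'-1+\iota$, where $d'=d_1$ if $\tau=1$ and
$d'=d_2$ if $\tau=0$. By \ref{q:gk},
\[
m\le2d'-2+\iota-\tau\le2d'-1-\tau\le\delta-1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lower}
If $3\le\delta<\infty$, there is $c>0$ such that, for all large $n$, there
are at least $cn^{\delta-1}$ reduced noncyclic rules of weight at most
$n$, and at least $cn^{\delta-2}$ of them have degree zero.
\end{lemma}
\begin{proof}
Put $m=d_1\ge2$, so that $\delta$ is $2m-1$ or $2m$. Choose a chain
$C_1,\ldots,C_m$; if $\delta=2m$, choose it so that $C_m$ has an exit $x$.
Base the cycles at vertices $v_i$, and choose paths $P_i:v_i\to v_{i+1}$.
We may arrange that $P_1$ begins with an edge outside $C_1$. If
$\delta=2m-1$, we may also arrange that $P_{m-1}$ ends with an edge
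outside $C_m$. If $\delta=2m$, we take $v_m=s(x)$. For positive exponents,
put
\[
w=C_1^{i_1}P_1\cdots C_{m-1}^{i_{m-1}}P_{m-1},\qquad
h=P_1C_2^{j_2}\cdots P_{m-1}C_m^{j_m}.
\]
Use the rule $(w,h)$ if $\delta=2m-1$, and $(wC_m^{i_m}x,\,hx)$ if
$\delta=2m$. The first edges differ. The last edges differ, or are both
equal to $x\ne\vartheta(v_m)$. So the rule is reduced, and it is
noncyclic. In either case there are $\delta-1$ exponents, and different
exponents give different rules. This proves the first bound.

The rule has degree zero when $\sum i_a|C_a|=\sum j_a|C_a|$. Let $\ell$ be
a common multiple of the cycle lengths. Choose $i_1|C_1|/\ell$ to be any
integer in $[mR,2mR]$, and choose all the other quantities
$i_a|C_a|/\ell$ and $j_a|C_a|/\ell$, except the one involving $j_m$, to be
integers in $[1,R]$. The equation then has a positive integer solution
$j_m=O(R)$. This gives at least $R^{\delta-2}$ rules of degree zero and
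weight $O(R)$.
\end{proof}

\subsection{Growth of the Lie algebra}

\begin{proof}[Proof of Theorem~\ref{main:growth}]
(i) For $\delta\ge3$, the estimates for the filtration follow from
Lemmas~\ref{upper} and~\ref{lower} and \ref{q:basis}. For $\delta\le2$,
let $C$ be a cycle with first edge $e$. The rule $\rl{C^je}e$, $j\ge0$,
has weight and degree $j|C|$, and $\pi_C$ maps it to $L_j$. Hence
$\fg_0\ne0$ and $\dim F_n\fg\ge n/|C|$, as required.

A finite-dimensional subspace $U$ lies in some $F_m\fg$, and then
$U^{(n)}\subseteq F_{mn}\fg$. It remains to find one subspace $U$ for
which $\dim U^{(n)}$ satisfies the matching lower bound. This statement
concerns only the abstract Lie algebra and $\delta$. By
Proposition~\ref{reduction} we may assume that $\Gamma$ is standard, and
it then has no thick component.

If $\delta\ge3$, let $U$ be the span of the small rules. By
Proposition~\ref{generate}, $U^{(n+1)}$ contains the $cn^{\delta-1}$
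independent rules of Lemma~\ref{lower}. If $\delta\le2$, let $U$ contain
preimages of $L_1,L_2,L_3$ under $\pi_C$. For every $j$, at least one of
$[L_1,L_j]=(j-1)L_{j+1}$ and $[L_2,L_j]=(j-2)L_{j+2}$ is nonzero. Starting
from $L_3$, we obtain $\dim U^{(n)}\ge n$ in every characteristic.

(ii) By \ref{q:gk} there is a branching component. It contains closed
paths $C,D$ at one vertex with different first edges, and after taking
powers we may assume that $|C|=|D|$. Removing their longest common suffix
leaves nontrivial parallel paths $C',D'$ of equal length with different
last edges. As $z$ runs over the products of $m$ factors $C$ or $D$, the
rules $(CzC',DzD')$ are $2^m$ distinct reduced rules of degree zero and
weight $O(m)$. So $\dim F_n\fg_0$ has an exponential lower bound. The
number of rules gives an exponential upper bound.

Now pass to a standard graph, which has a thick component. Take distinct
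loops $a,b,e,e'$ at one of its vertices $v$, and choose
$\vartheta(v)\ne e'$. For a nonempty word $P$ in $a,b$, put
$X_P=\rl{Pee'}{ee'}$. These rules are reduced, hence independent. The path
$ee'$ has just one overlap with $Pee'$, so
\[
[X_P,X_Q]=X_{QP}-X_{PQ}.
\]
Thus $P\mapsto-X_P$ embeds the nonunital free associative algebra on
$a,b$, with its commutator bracket, in $\fg$. The Lie subalgebra generated
by $a$ and $b$ is free.
\end{proof}

\section{Simplicity}\label{simplicity}

In the first three subsections, $\Gamma$ is a single thick component and
$K=200$. We show that a nonzero ideal contains a rule exchanging two
loops, and that such rules generate $\fg$ as an ideal.

\subsection{Detecting a nonzero class}

Fix a vertex $v$. Let $X=\sum_ic_i\rl{w_i}{h_i}$, where all the paths
have length at most $M$. This expression acts on paths by
\[
R(z)=\sum_ic_i\sum_{z=xh_iy}xw_iy.
\]
Write $R(z,z')$ for the coefficient of $z'$ in $R(z)$.

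\begin{lemma}\label{faithful}
Let $\xi,\zeta$ be closed paths at $v$, and let $c\in k$. Suppose that
$R(\xi u\zeta,\xi u'\zeta)=c\,\delta_{u,u'}$ for all closed paths $u,u'$
at $v$ with $|u|\le2M+3$. Then $X=0$.
\end{lemma}
\begin{proof}
Let $D=D_p$, where $p=\sum c_iw_ih_i^*$. If $z,y$ are paths and
$|y|\ge M$, then \eqref{leibniz} shows that $D(z)y$ is a linear
combination of paths, and that
\begin{equation}\label{cocycle}
R(zy)=D(z)y+zR(y).
\end{equation}
Fix a closed path $t$ of length $M$ at $v$. For each vertex $q$, choose an
edge $x_q:v\to q$, and put $\xi_q=\xi x_q$ and
$b_q=\xi_q^*D(\xi_q)\in qAq$. Let $\sigma$ be the linear map on paths that
deletes a suffix $\zeta$ and kills the paths without this suffix. Put
$\rho=\sigma(R(t\zeta))$.

Let $z$ be a path from $q$ to $v$ of length $M+1$ or $M+2$. By
\eqref{cocycle},
\[
R(\xi_qzt\zeta)=D(\xi_q)zt\zeta+\xi_qD(z)t\zeta+\xi_qzR(t\zeta).
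\]
Multiply on the left by $\xi_q^*$ and apply $\sigma$. The hypothesis,
with $u=x_qzt$, evaluates the left side. The paths in $R(t\zeta)$ are
longer than $\zeta$, so we obtain
\begin{equation}\label{compression}
c\,zt=b_qzt+D(z)t+z\rho .
\end{equation}

Let $e:q\to q'$ be an edge, and let $z$ be a path of length $M+1$ from
$q'$ to $v$. Subtract $e$ times \eqref{compression} for $z$ from
\eqref{compression} for $ez$. This gives $yzt=0$, where
$y=D(e)+b_qe-eb_{q'}$. Every path $z_1$ of length $M$ from $q'$ extends
to such a $z$, and $yz_1$ is a linear combination of paths ending at
$r(z_1)$. Independence of paths gives $yz_1=0$, and hence
$y=\sum_{z_1}yz_1z_1^*=0$. So $D$ agrees with $-\ad_b$, $b=\sum_qb_q$, on
vertices and edges, and $D$ is inner.
\end{proof}

\subsection{Isolating a rule}

Let $f\ne g$ be loops at $v$, and let $\ell\ge1$. A \emph{core} for
$(f,g,\ell)$ is a closed path $y$ at $v$ with $0<|y|<\ell$, $\fst y\ne f$
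and $\lst y\ne g$. Put $\widehat y=f^\ell yg^\ell$.

\begin{lemma}\label{cores}
Let $y,y'$ be cores, and let $t=xf^jyg^\ell$ with $|x|<\ell$. If the first
edge of $\widehat{y'}$ is shared in an overlap of $\widehat{y'}$ and $t$,
then $y=y'$ and the two copies occupy the same positions. In particular,
$\widehat y$ and $\widehat{y'}$ overlap only when they coincide.
\end{lemma}
\begin{proof}
The shared part is all of $\widehat{y'}$ or is a prefix of it ending in
$g$. So it contains $f^\ell$ followed by $\fst y'\ne f$. Since
$|x|,|y|<\ell$, this pattern can occur in $t$ only with $f^\ell$
immediately before $y$. Thus one of $yg^\ell$ and $y'g^\ell$ is a prefix
of the other. Both cores are shorter than $\ell$ and neither ends in $g$,
so they are equal.
\end{proof}

\begin{proposition}\label{isolate}
Every nonzero ideal $I$ of $\fg$ contains $\rl fg$ for any two distinct
loops $f,g$ at a vertex $v$.
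\end{proposition}
\begin{proof}
Formula \eqref{bracket} lifts the bracket to formal linear combinations
of rules. Call a rule \emph{framed} if both its paths begin with $f$ and
end with $g$. Choose two further loops $a,b$ at $v$.

\emph{Step 1: $I$ contains the class of a nonzero formal combination of
framed rules.} Take $0\ne X\in I$, with $M$ and $R$ as above. Put
$\ell=4M+6$. For closed paths $u$ at $v$ with $|u|\le3M+3$, put
\[
\mu_u=f^\ell\,aua\,g^\ell .
\]
Each $aua$ is a core. We apply Lemma~\ref{faithful} with $\xi=f^\ell a$
and $\zeta=ag^\ell$. If $|u|\le2M+3$, only paths $u'$ with
$|u'|\le3M+3$ can have a nonzero coefficient there.

Suppose first that $R(\mu_u,\mu_{u'})=0$ whenever $|u|\le2M+3$ and
$u'\ne u$. The terms with $w_i\ne h_i$ do not contribute to the
coefficients $R(z,z)$, and the other terms contribute only to these. By
Lemma~\ref{faithful}, the terms with $w_i\ne h_i$ sum to zero in $\fg$,
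and we discard them. Since $X\ne0$, the same lemma gives $u,u'$ with
$R(\mu_u,\mu_u)\ne R(\mu_{u'},\mu_{u'})$. The paths $\mu_u$ and $\mu_{u'}$
have the same first $M$ edges and the same last $M$ edges. So the
overlaps in which $h_i$ protrudes beyond an end cancel in
\eqref{bracket}, and
\[
[X,\rl{\mu_u}{\mu_{u'}}]
=\bigl(R(\mu_u,\mu_u)-R(\mu_{u'},\mu_{u'})\bigr)\rl{\mu_u}{\mu_{u'}}.
\]
This completes Step~1 in the first case.

Otherwise there are distinct paths $z,z'$ in the family $(\mu_u)$ with
$R(z,z')\ne0$. Choose two more distinct members $\mu,\nu$ of the family,
and consider the formal combination
\[
Y=[\rl\nu{z'},[X,\rl z\mu]].
\]
A term $\rl t{t'}$ of the inner bracket has one of the forms
\begin{align}
&\rl{\alpha w_i\beta}{\alpha'\mu\beta'},
&&\text{where }\alpha h_i\beta=\alpha'z\beta',\label{kind1}\\
&\rl{\alpha z\beta}{\alpha'h_i\beta'},
&&\text{where }\alpha\mu\beta=\alpha'w_i\beta'.\label{kind2}
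\end{align}
If the overlap does not involve the first edge of $z$, respectively
$\mu$, then $t$ and $t'$ begin with $f$. So do both paths in each term of
$[\rl\nu{z'},\rl t{t'}]$, because each begins with the first edge of one
of $\nu,z',t,t'$. If the overlap does involve that edge, then $t$ and $t'$
arise from $z$ and $\mu$ by replacing a prefix of length at most $M$ with
a path of length at most $M$. Since $z'\ne z$ and $\nu\ne\mu$,
Lemma~\ref{cores} shows that $z'$ starts strictly before $t$ in any
overlap, and likewise $\nu$ starts strictly before $t'$. The resulting
paths then begin with $\fst\nu=f$ and $\fst z'=f$. The same argument
applies at the right end, so all terms of $Y$ are framed.

We compute the formal coefficient of $\rl\nu\mu$ in $Y$. By
Lemma~\ref{cores}, none of $z,z',\mu,\nu$ is a subpath of another. A term
arising from an overlap of $t'$ and $\nu$ has $z'$ as a subpath of its
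second path, so it does not contribute. An overlap of $z'$ and $t$ gives
first path $\nu$ only if $t$ is a subpath of $z'$, which excludes
\eqref{kind2}. For \eqref{kind1}, the second path is then $\mu$ exactly
when $t=z'$ and $t'=\mu$. So the coefficient is $R(z,z')\ne0$.

\emph{Step 2.} Change notation, and let
$Y=\sum d_i\rl{w_i}{h_i}\in I$, where the rules are framed and distinct,
all $d_i\ne0$, and $h_1$ has least length among the $h_i$. Choose $m$
larger than all the lengths. The paths $w_i,h_i$ are cores for $(a,b,m)$;
we now write $\widehat y=a^myb^m$. Put $\eta=a^mb^m$.

A framed path of length less than $m$ cannot overlap $\eta$. It can
overlap $\widehat{h_1}$ only as a subpath of $h_1$. By the minimality of
$h_1$,
\[
Y'=[Y,\rl{\widehat{h_1}}\eta]=\sum_{i:\,h_i=h_1}d_i\rl{\widehat{w_i}}\eta .
\]
The paths $w_i$ in this sum are distinct, so Lemma~\ref{cores} gives
$[\rl f{\widehat{w_1}},Y']=d_1\rl f\eta$. Finally, $\eta$ overlaps itself
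only by coincidence, and therefore
$\rl fg=[\rl f\eta,\rl\eta g]\in I$.
\end{proof}

\subsection{The ideal generated by the loop rules}

\begin{proposition}\label{fill}
If an ideal $I$ contains $\rl fg$ for all pairs of distinct loops at a
common vertex, then $I=\fg$.
\end{proposition}
\begin{proof}
Write $\equiv$ for congruence modulo $I$. Let $e\ne e'$ be parallel
edges, and choose distinct loops $f,g\notin\{e,e'\}$ at $s(e)$. Then
\[
\rl e{e'}=[\rl e{fe},[\rl fg,\rl{ge}{e'}]]\equiv0.
\]

By Proposition~\ref{generate} it suffices to show that $\rl wh\equiv0$
when $|w|,|h|<100$. As $K=200$, any two vertices are joined by an edge
that occurs in neither $w$ nor $h$. Call such an edge \emph{new}. If
$w=xey$ and $e'$ is a new edge parallel to $e$, then expanding
$[\rl e{e'},\rl{xe'y}h]$ gives
\begin{equation}\label{polarize}
\rl{xey}h\equiv\sum_{h=h_1eh_2}\rl{xe'y}{h_1e'h_2}.
\end{equation}
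So $\rl wh\equiv0$ if some edge of $w$ is absent from $h$. By symmetry,
the same holds if some edge of $h$ is absent from $w$. Apply
\eqref{polarize} at each position of $w$ in turn; this does not change
the two lengths. It shows that $\rl wh\equiv0$ if $|w|\ne|h|$, and it
reduces us to the case where $w=e_1\cdots e_n$ has distinct edges and $h$
is a rearrangement of $w$. For such a rule, \eqref{polarize} says that
renaming one edge by a new parallel edge does not change the class
modulo $I$. We use induction on $n$.

Let $n=1$, and choose a loop $a\ne e$ at $s(e)$, where $e=e_1$. By
\eqref{bracket},
\[
\rl ee=[\rl e{ae}+\rl a{aa},\rl{ae}e]\equiv0.
\]

Let $n\ge2$. Write $w=xuy$ with $|u|\ge2$, and let $f$ be a new edge
parallel to $u$. Since $\rl uf\equiv0$, expanding $[\rl uf,\rl{xfy}h]$
gives
\begin{equation}\label{contract}
\rl wh\equiv\sum_{\alpha h\beta=\alpha'u\beta'}
\rl{\alpha xfy\beta}{\alpha'f\beta'}.
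\end{equation}
Suppose that there is an index $i<n$ with $\fst h\ne e_{i+1}$ and
$\lst h\ne e_i$. Take $u=e_ie_{i+1}$. The only possible overlap is an
occurrence of $u$ in $h$. So the right side of \eqref{contract} is empty
or is a rearrangement rule of length $n-1$, and induction applies.

Each of the two conditions excludes at most one index. So a suitable $i$
exists unless $n=2$ and $h=e_2e_1$, or $n=3$ and $h=e_3e_2e_1$. In these
two cases take $u=w$. Then \eqref{contract} reads
\begin{align*}
\rl{e_1e_2}{e_2e_1}&\equiv\rl{e_1f}{fe_1}+\rl{fe_2}{e_2f},\\
\rl{e_1e_2e_3}{e_3e_2e_1}&\equiv\rl{e_1e_2f}{fe_2e_1}+\rl{fe_2e_3}{e_3e_2f}.
\end{align*}
Each rule on the right is obtained from the one on the left by renaming
an edge. Hence $\rl wh\equiv2\rl wh$, and $\rl wh\equiv0$ in every
characteristic.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{main:simple}]
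By \ref{q:source}, assume that $\Gamma=\Gamma_\circ$. In case (a),
Proposition~\ref{reduction} replaces $\Gamma$ by a single thick component
with $K=200$. Its Lie algebra is nonabelian by Theorem~\ref{main:growth},
and it is simple by Propositions~\ref{isolate} and~\ref{fill}.

Suppose next that $\Gamma$ has exactly one cycle. Let $\kappa$ be the
number of paths that begin with an exit of the cycle and end at a sink.
Step~1 of Proposition~\ref{reduction} turns $\Gamma$ into a loop $S$ with
$\kappa$ exits to sinks. Every vertex of $\Gamma$ is reachable from the
cycle, so the graph condition in (b) means that $\kappa\le1$. In that
case $\fg\simeq\Witt$, by \ref{q:examples}. If $\kappa\ge2$, then the
graded surjection $\pi_S:\fg\to\Witt$ has a nonzero kernel, because
$\dim\fg_1\ge2$, and $\fg$ is not simple. The Witt algebra is simple in
characteristic zero. In characteristic $p>0$, viewed as
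$\operatorname{Der}k[t^{\pm1}]$, it has the proper nonzero ideal
$(t^p-1)\Witt$. This settles the case of one cycle.

Finally, suppose that $\fg$ is simple and that $\Gamma$ has at least two
cycles. For every component $S$ containing a cycle, the target of $\pi_S$
is nonzero, by Theorem~\ref{main:growth}. So $\pi_S$ is injective. A
second such component would supply a nonzero rule in $\ker\pi_S$. Hence
there is only one, and it is branching. Suppose that an edge $x$ leaves
$S$. Choose parallel paths $w,h$ in $S$ that end at $s(x)$ and have
different first edges, and choose $\vartheta(s(x))$ in $S$. Then
$\rl{wx}{hx}$ is nonzero by \ref{q:basis} and lies in $\ker\pi_S$, a
contradiction. Every vertex is reachable from $S$, so $\Gamma=S$ and (a)
holds.
\end{proof}

\section{Examples and scope}\label{examples}

By a chain of $m$ loops we mean a directed line with $m$ vertices and one
loop at each vertex. The table applies the three theorems over a field.
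In the third and fourth rows, $m\ge2$.
\begin{center}
\small
\begin{tabular}{lccccc}
\toprule
Graph & $\GK A$ & $\GK\fg$ & $\dim F_n\fg_0$ & Fin.\ gen. & Simple\\
\midrule
One loop & $1$ & $1$ & bounded & $\chr k\ne2$ & $\chr k=0$\\
Loop with one exit & $2$ & $1$ & bounded & $\chr k\ne2$ & $\chr k=0$\\
Chain of $m$ loops & $2m-1$ & $2m-2$ & $\asymp n^{2m-3}$ & $\chr k\ne2$ & never\\
Same, with a final exit & $2m$ & $2m-1$ & $\asymp n^{2m-2}$ & $\chr k\ne2$ & never\\
Bouquet of $q\ge2$ loops & $\infty$ & $\infty$ & exponential & always & always\\
\bottomrule
\end{tabular}
\end{center}
Every positive integer thus occurs as $\GK\fg$. All the graphs in the
last three rows have $\dim\fg_0=\aleph_0$, so the criterion of \cite{L}
does not separate them, whereas Theorem~\ref{main:growth} separates all
their dimensions.

\begin{remark}[Infinite graphs]
Theorem~\ref{main:growth} does not extend to infinite row-finite graphs.
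For the infinite incoming star, $A$ is locally finite-dimensional. By
\cite[Proposition~13.1]{L}, $\fg$ is the Lie algebra of
row-and-column-finite matrices modulo the finitary and scalar ones. Index
the rows and columns by the words in two letters. Left multiplication
embeds the nonunital free associative algebra on these letters in the
quotient. Hence $\GK A=0$ and $\GK\fg=\infty$.
\end{remark}

\begin{remark}[Derivations of free algebras]
For a bouquet, the rules $\rl we$ come from derivations of the free
associative algebra. Lemma~\ref{single-edge} generates them using rules
whose second path is a long marker, and these do not preserve the free
algebra. So Theorem~\ref{main:fg} does not decide whether the derivations
of positive degree of a free algebra of fixed rank form a finitely
generated Lie algebra, a question left open in \cite{MSS}.
\end{remark}

\end{document}
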